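\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\title{The dyadic Navier--Stokes model with arbitrary finite-energy data:\\ uniqueness, Kolmogorov bounds and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Leray--Hopf solutions of the unforced, energy-supercritical Katz--Pavlovi\'c model with arbitrary $\ell^2$ data of arbitrary sign. For large shell ratio we prove that the Leray--Hopf solution is always unique. For shell ratio greater than $\sqrt2$, every Leray--Hopf solution is smooth at positive times, up to and including the blow-up threshold. Below the threshold the same holds for all shell ratios close to $1$. Regularity follows from Kolmogorov-type bounds that are uniform in the viscosity. At zero viscosity these prove the conjecture of Cheskidov and Zaya that solutions have Onsager-critical regularity at every positive time.
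\end{abstract}

\section{Introduction}

We consider the Desnyansky--Novikov (Katz--Pavlovi\'c) model
\begin{equation}\label{eq}
\dot u_n+\nu_nu_n=\ka^nu_{n-1}^2-\ka^{n+1}u_nu_{n+1},\qquad u_n(0)=a_n,\qquad n\ge1,
\end{equation}
where $u_0=0$, $\nu_n=\nu\la^{2n}$, $\ka=\la^\beta$, $\la>1$ and $\nu\ge0$. We always assume $\beta>2$, which is the energy-supercritical case. The three-dimensional Navier--Stokes equations correspond to $\beta=5/2$. Write $x^\pm=\max(\pm x,0)$ and
\[
\|a\|^2=\sum a_n^2,\qquad \|a\|_*^2=\sum 2^{-n}a_n^2 .
\]
As in \cite{F}, a \emph{Leray--Hopf solution} is a componentwise classical solution on $[0,\infty)$ such that
\begin{equation}\label{LH}
\mathcal E(t):=\|u(t)\|^2+2\int_0^t\sum_n\nu_nu_n^2\le\|a\|^2\qquad\text{for all }t\ge0 .
\end{equation}
Galerkin approximation gives such a solution for every $a\in\ell^2$. The basic questions are whether it is unique and whether it is smooth.

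\subsection*{Known results}

\emph{Uniqueness.} Solutions with non-negative data are unique \cite{BFM1,BMR,BM,F}. For $\nu>0$, Filonov \cite{F} proved uniqueness when $a_n=o(\la^{(2-\beta)n})$, and when only finitely many $a_n$ are negative. Uniqueness fails if a rough force is allowed (Filonov and Khodunov \cite{FK}). For the companion Obukhov model, Palasek \cite{P} proved non-uniqueness without a force for $2<\beta<4$ and all large $\la$. He remarked that a similar theorem appears likely for \eqref{eq}.

\emph{Regularity for $\nu>0$.} Cheskidov \cite{Ch} proved blow-up for $\beta>3$. Barbato, Morandin and Romito \cite{BMR} proved smoothness for non-negative data when $\la=2$ and $\beta\le5/2$. Romito \cite{R} studied a noisy version, in which small negative components occur. Filonov \cite{F} posed the problem of removing both the sign condition and the condition $\la=2$. The widest known range is due to Zhang \cite{Z}: non-negative, rapidly decaying data give smooth solutions if $\beta\le3$ and $\la^{8-2\beta}>2$. I know of no large-data regularity result with $\beta>2$ and $\la$ close to $1$.

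\emph{The inviscid model.} For $\nu=0$, $\ka=2^{5/2}$ and non-negative data, Cheskidov and Zaya \cite{CZ} proved that $\sup_n2^{3n/5}u_n(t)<\infty$ for $t>0$, improving on \cite{BM}. They conjectured that $3/5$ can be replaced by the Onsager exponent $5/6$.

\subsection*{New results}

\begin{theorem}[Uniqueness]\label{T1}\

(a) There is an absolute constant $\ka_0$ such that, if $\la^\beta\ge\ka_0$ and $\nu\ge0$, every $a\in\ell^2$ has exactly one Leray--Hopf solution. If $u,v$ are the solutions with data $a,b$ and $\|a\|,\|b\|\le R$, then
\[
\sup_{0\le t\le T}\|u(t)-v(t)\|_*\le C(\ka,\nu,R,T)\,\|a-b\|_*^{1/2}.
\]

(b) For every $\la>1$, two Leray--Hopf solutions that agree at a positive time agree at all later times. If $\nu>0$ and $a_n^-=o(\la^{(2-\beta)n})$, the Leray--Hopf solution is unique.
\end{theorem}

Call $\theta>0$ \emph{admissible} for $\ka$ if for all $R,t_0>0$ there is a constant $C$, \emph{independent of $\nu\ge0$}, such that every Leray--Hopf solution with $\|a\|\le R$ satisfies
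\[
|u_n(t)|\le C\ka^{-\theta n}\qquad(n\ge1,\ t\ge t_0).
\]
Kolmogorov--Onsager scaling is $\theta=1/3$.

\begin{theorem}[Kolmogorov bounds]\label{T2}\

(a) If $\theta\le1/3$ and $\ka^{1-2\theta}>\sqrt2$, then $\theta$ is admissible. In particular, $1/3$ is admissible for all $\ka>2^{3/2}$.

(b) For every $\theta<1/3$ there is $\ka_1(\theta)>1$ such that $\theta$ is admissible whenever $1<\ka<\ka_1(\theta)$.

(c) There is an absolute constant $\theta_0>0$ that is admissible for every $\ka>1$.
\end{theorem}

\begin{theorem}[Regularity]\label{T3}
There are an absolute constant $\beta_0>2$ and numbers $\la_0(\beta)>1$ with the following property. Let $\nu>0$ and assume one of these conditions:
\begin{itemize}
\item[(a)] $\beta\le3$ and $\la^{8-2\beta}>2$;
\item[(b)] $\beta<3$ and $1<\la<\la_0(\beta)$;
\item[(c)] $\beta<\beta_0$, with $\la>1$ arbitrary.
\end{itemize}
Then every Leray--Hopf solution, for every $a\in\ell^2$, is smooth at positive times:
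\[
\sup_{t\ge t_0}\sup_n\la^{\gamma n}|u_n(t)|<\infty\qquad\text{for all }\gamma,t_0>0.
\]
\end{theorem}

These theorems have the following consequences.
\begin{itemize}
\item For $2<\beta\le3$ and large $\la$, the viscous model is globally well-posed in the whole energy space, although that space is supercritical. Uniqueness also holds for $\beta>3$, past blow-up.
\item The analogue of Palasek's theorem for \eqref{eq} is false, and for large $\la$ the force in \cite{FK} cannot be removed.
\item For the standard ratio $\la=2$ and $\nu>0$, all Leray--Hopf solutions are smooth at positive times if and only if $\beta\le3$. The ``only if'' part is \cite{Ch}.
\item Theorem \ref{T2}(a) with $\nu=0$ and $\ka=2^{5/2}$ proves the conjecture of \cite{CZ}, and needs no sign condition.
\end{itemize}

Some cases remain open. The constant $\ka_0$ given by the proof is very large, so uniqueness for \emph{all} $\ell^2$ data is not proved for $\la=2$, $\beta=5/2$. Regularity is not proved for $\la_0(\beta)\le\la\le2^{1/(8-2\beta)}$ when $\beta_0\le\beta<3$, nor for $\la\le\sqrt2$ when $\beta=3$. I have not computed $\la_0$ or $\beta_0$.

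\subsection*{Method}

There are two main new ingredients. The first is the one-sided bound $\ka^nu_n(t)\ge-K/t$ of Section \ref{S2}. The constant $K$ is independent of the solution and of the viscosity, and it tends to $0$ as $\ka\to\infty$. The bound is related to the $t^{-2}$ energy decay of positive inviscid solutions \cite{BFM2}. The second, in Section \ref{S5}, is a maximum principle for weighted tail energies when $\ka$ is close to $1$. It adapts to the lattice an idea of De Lellis, Otto and Westdickenberg \cite{DOW}: test a single entropy inequality against a truncation of the potential.

The cancellation behind the norm $\|\cdot\|_*$ comes from \cite{BFM1,BM}. The idea of using $\|\dot u\|_*$ to reduce \eqref{eq} to an almost stationary recurrence is Zhang's \cite{Z}, and so is the parameter range in Theorem \ref{T3}(a). To bound this quantity for rough, signed data we use the scaling argument of B\'enilan and Crandall \cite{BC}. All proofs below are self-contained.

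\section{A universal one-sided bound}\label{S2}

From now on $u$ is a Leray--Hopf solution. We often use $\nu_n\le\nu_{n+1}\le\ka\nu_n$. Put
\[
E_n=\sum_{j\ge n}u_j^2,\qquad \Pi_n=\ka^{n+1}u_n^2u_{n+1}.
\]
Then $\Pi_0=0$ and
\begin{equation}\label{local}
u_n\dot u_n+\nu_nu_n^2=\Pi_{n-1}-\Pi_n .
\end{equation}
Since $\dot u_n\ge-(\nu_n+\ka^{n+1}u_{n+1})u_n$, \emph{a component that is non-negative at some time stays non-negative.}

\begin{lemma}\label{energy}
For $n\ge1$ and $0\le s\le t$,
\begin{equation}\label{tail}
E_n(t)+2\int_s^t\sum_{j\ge n}\nu_ju_j^2\le E_n(s)+2\int_s^t\Pi_{n-1}.
\end{equation}
If $I=[s,s']$ and $E_n(s)+2\int_I\Pi_{n-1}^+\le R^2$, then
\begin{equation}\label{budget}
\sup_IE_n\le R^2,\qquad 2\int_I\sum_{j\ge n}\nu_ju_j^2\le R^2,\qquad \int_I|\Pi_m|\le R^2\quad(m\ge n).
\end{equation}
\end{lemma}

\begin{proof}
Define $\mathcal E_N$ like $\mathcal E$, with the sums restricted to $n\le N$. Then $\dot{\mathcal E}_N=-2\Pi_N$. If $u_{N+1}(s)\ge0$ for infinitely many $N$, then $\mathcal E_N(t)\le\mathcal E_N(s)$ for these $N$, so $\mathcal E(t)\le\mathcal E(s)$. Otherwise $\Pi_N\le0$ on $[0,s]$ for all large $N$, so $\mathcal E(s)\ge\|a\|^2\ge\mathcal E(t)$. In both cases $\mathcal E(t)\le\mathcal E(s)$. Subtracting the identity for $\mathcal E_{n-1}$ gives \eqref{tail}. The first two bounds in \eqref{budget} follow.

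Let $[t_1,t_2]\subset I$ and $m\ge n$. By \eqref{tail}, and by \eqref{local} summed from $n$ to $m$,
\[
-R^2\le-E_{m+1}(t_1)\le2\int_{t_1}^{t_2}\Pi_m\le E_n(t_1)+2\int_{t_1}^{t_2}\Pi_{n-1}^+\le R^2 .
\]
Since $\Pi_m$ changes sign at most once, the third bound follows.
\end{proof}

The next lemma says that a tail which receives little energy must lose energy.

\begin{lemma}\label{drain}
There is $\tau=\tau(\ka)>0$, bounded on compact subsets of $(1,\infty)$ and equal to $\ka^{-1/4}$ for large $\ka$, with the following property. If $I=[s,s+\tau/(\ka^nR)]$ and $E_n(s)+2\int_I\Pi_{n-1}^+\le R^2$, then $E_n(t)\le R^2/4$ for some $t\in I$.
\end{lemma}

\begin{proof}
For $j\ge0$ put
\begin{equation}\label{resc}
v_j(t)=R^{-1}u_{n+j}\Big(s+\frac t{\ka^nR}\Big),\qquad d_j=\frac{\nu_{n+j}}{\ka^nR}.
\end{equation}
Then
\begin{equation}\label{veq}
\ka^{j+1}v_j^2=\dot v_{j+1}+d_{j+1}v_{j+1}+\ka^{j+2}v_{j+1}v_{j+2}.
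\end{equation}
With all integrals taken over $[0,\tau]$, the bounds \eqref{budget} give
\[
|v_j|\le1,\qquad \int\sum_jd_jv_j^2\le\tfrac12,\qquad \ka^{j+1}\int v_j^2|v_{j+1}|\le1 .
\]
Let $J_j=\tau^{-1}\int v_j^2\le1$. It suffices to show that $\sum_jJ_j\le1/4$. If $d_0\tau\ge2$, this follows from the second bound. Otherwise $d_{j+1}\tau\le2\ka^{j+1}$, and Cauchy--Schwarz gives
\[
\int d_{j+1}|v_{j+1}|\le\ka^{(j+1)/2},\qquad
\int|v_{j+1}v_{j+2}|\le\Big(\ka^{-j-2}\int|v_{j+2}|\Big)^{1/2}\le\ka^{-(j+2)/2}\tau^{1/2}J_{j+2}^{1/4}.
\]
Integrating \eqref{veq}, we obtain
\begin{equation}\label{Jrec}
J_j\le\ka^{-j/2}\big(3\tau^{-1}\ka^{-1/2}+\tau^{-1/2}J_{j+2}^{1/4}\big).
\end{equation}
Hence $\tau=256(1-\ka^{-1/2})^{-2}$ works for every $\ka>1$.

If instead $\tau=\ka^{-1/4}$, then \eqref{Jrec} gives $J_j\le4\ka^{1/8-j/2}$. Inserting this bound for $J_2$ into \eqref{Jrec} gives $J_0\le3\ka^{-1/4}+\sqrt2\,\ka^{-3/32}$. So $\sum_jJ_j\le1/4$ for large $\ka$.
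\end{proof}

\begin{prop}\label{oneside}
Let $K=2\tau(\ka)$. Every Leray--Hopf solution satisfies
\begin{equation}\label{lower}
\ka^nu_n(t)\ge-K/t\qquad(n\ge1,\ t>0).
\end{equation}
\end{prop}

\begin{proof}
Suppose $u_n(t)<0$. Then $\Pi_{n-1}\le0$ on $[0,t]$, so $E_n$ is non-increasing there. Let $R=E_n(t)^{1/2}>0$ and $s_0=0$. As long as $s_i\le t$, put $R_i=E_n(s_i)^{1/2}\ge R$ and $s_{i+1}=s_i+\tau/(\ka^nR_i)$. If $s_{i+1}\le t$, Lemma \ref{drain} gives $R_{i+1}\le R_i/2$. So there is a first $i$ with $s_{i+1}>t$, and $R_j\ge2^{i-j}R$ for $j\le i$. Therefore
\[
t<\sum_{j\le i}\frac{\tau}{\ka^nR_j}\le\frac{2\tau}{\ka^nR}\le\frac{K}{\ka^n|u_n(t)|}.\qedhere
\]
\end{proof}

\section{Uniqueness}

We first extend the cubic estimate of \cite{BM,F} to signed solutions.

\begin{lemma}\label{cubic}
If $0<s<t$, then $I_n:=\ka^n\int_s^t|u_n|^3$ is bounded in $n$.
\end{lemma}

\begin{proof}
Constants in this proof are independent of $n$. By \eqref{eq},
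\[
\ka^{n+1}u_n^3+\ka^nu_{n-1}^2u_{n+1}
=\frac d{dt}(u_nu_{n+1})+(\nu_n+\nu_{n+1})u_nu_{n+1}+\ka^{n+1}u_nu_{n+1}^2+\ka^{n+2}u_nu_{n+1}u_{n+2}.
\]
By \eqref{lower}, the left side is at least $\ka^{n+1}|u_n|^3-C$ on $[s,t]$. By \eqref{LH}, the first two terms on the right have bounded integrals. For the other two, write
\[
|u_n|u_{n+1}^2=(u_n^2|u_{n+1}|)^{1/2}|u_{n+1}|^{3/2},\qquad
|u_nu_{n+1}u_{n+2}|=(u_n^2|u_{n+1}|)^{1/2}(u_{n+1}^2|u_{n+2}|)^{1/4}|u_{n+2}|^{3/4}.
\]
By \eqref{budget} with $n=1$, we have $\int_s^t|\Pi_m|\le\|a\|^2$ for all $m$. The inequalities of H\"older and Young now give
\[
I_n\le C\big(1+I_{n+1}^{1/2}+I_{n+2}^{1/4}\big)\le C'+\frac{I_{n+1}+I_{n+2}}{4\ka^2}.
\]
Since $I_n=O(\ka^n)$, the number $\Sigma_n=\sup_{j\ge0}\ka^{-j}I_{n+j}$ is finite. It satisfies $\Sigma_n\le C'+\Sigma_n/2$, so $I_n\le2C'$.
\end{proof}

Let $v$ solve \eqref{eq} with viscosity $\alpha\nu$, and put $w=u-v$. The nonlinear part of $\dot w_n$ is
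\[
\ka^n(u_{n-1}+v_{n-1})w_{n-1}-\tfrac12\ka^{n+1}\big[(u_{n+1}+v_{n+1})w_n+(u_n+v_n)w_{n+1}\big].
\]
After multiplication by $2^{1-n}w_n$ the mixed terms telescope:
\begin{equation}\label{diff}
\begin{split}
\frac d{dt}\sum_{n\le N}2^{-n}w_n^2={}&-\sum_{n\le N}2^{-n}\big[2\nu_n+\ka^{n+1}(u_{n+1}+v_{n+1})\big]w_n^2\\
&+2(\alpha-1)\sum_{n\le N}2^{-n}\nu_nv_nw_n-2^{-N}\ka^{N+1}(u_N+v_N)w_Nw_{N+1}.
\end{split}
\end{equation}
If $u$ and $v$ both satisfy Lemma \ref{cubic}, the last term is $O(2^{-N})$ in $L^1(s,t)$. It therefore disappears when we apply Gronwall's inequality and let $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u,v$ be Leray--Hopf solutions with the same viscosity and with data $a,b$. By \eqref{lower} and \eqref{diff} with $\alpha=1$,
\begin{equation}\label{stab}
\|w(t)\|_*\le(t/s)^K\|w(s)\|_*\qquad(0<s\le t).
\end{equation}

(a) Put $\gamma=\log2/(2\log\ka)$. Since $K=2\ka^{-1/4}$ for large $\ka$, there is $\ka_0\ge2$ such that $K\le\gamma/2$ for all $\ka\ge\ka_0$. By \eqref{eq} and \eqref{LH}, we have $|u_n(s)-a_n|\le C\min(1,\ka^ns)$. Splitting the sum at $\ka^ns=1$ gives $\|u(s)-a\|_*\le Cs^\gamma$, and likewise for $v$. Thus
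\[
\|w(t)\|_*\le(t/s)^{\gamma/2}\big(\|a-b\|_*+Cs^\gamma\big)\qquad(0<s\le t).
\]
If $a=b$, let $s\to0$ to get $w=0$. Otherwise take $s=\min(t,\|a-b\|_*^{1/\gamma})$.

(b) The first assertion follows from \eqref{stab}. For the second, suppose $u_n(t)<0$, and let $m\le\infty$ be the first index greater than $n$ with $a_m\ge0$. Then $\sum_{n\le j<m}u_j^2$ is non-increasing on $[0,t]$. This follows from \eqref{local} if $m<\infty$, and from \eqref{tail} if $m=\infty$. Hence
\[
\sup_tu_n^-(t)\le\Big(\sum_{j\ge n}(a_j^-)^2\Big)^{1/2}=o(\nu_n\ka^{-n}),
\]
and the same holds for $v$. The bracket in \eqref{diff} is therefore bounded below, uniformly in $n$ and $t$. So $\|w(t)\|_*\le e^{Ct}\|w(s)\|_*$ for $0<s\le t$. Finally, $\|w(s)\|_*\to0$ as $s\to0$ by dominated convergence.
\end{proof}

\section{The Kolmogorov bound away from $\ka=1$}

\begin{lemma}\label{deriv}
For all $t>0$ and $\nu\ge0$, we have $\|\dot u(t)\|_*\le C(\ka)\|a\|/t$.
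\end{lemma}

\begin{proof}
Fix $s>0$ and $1<\alpha\le2$. For $t\in[s,2s]$ put $v(t)=\alpha u(s+\alpha(t-s))$. Then $v$ solves \eqref{eq} with viscosity $\alpha\nu$ and satisfies Lemma \ref{cubic}. Moreover,
\[
\ka^nv_n\ge-2K/s,\qquad \int_s^{2s}\sum_n\nu_nv_n^2\le\|a\|^2,\qquad w(s)=(1-\alpha)u(s).
\]
Since $2(\alpha-1)v_nw_n-2w_n^2\le\frac12(\alpha-1)^2v_n^2$, identity \eqref{diff} gives
\[
\|w(2s)\|_*^2\le2e^{3K}(\alpha-1)^2\|a\|^2.
\]
Divide by $(\alpha-1)^2$ and let $\alpha\to1$. Fatou's lemma gives $\|u(2s)+s\dot u(2s)\|_*^2\le2e^{3K}\|a\|^2$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Fix $t\ge t_0$. Constants depend only on $\ka,\theta,R,t_0$. By Lemma \ref{deriv} and \eqref{lower},
\[
|\dot u_n|\le C2^{n/2},\qquad \ka^nu_n\ge-C .
\]
Put $x_n=\ka^{\theta n}|u_n|$ and $r=\sqrt2\,\ka^{2\theta-1}<1$. Call $n$ a \emph{record} if $x_n=\max_{j\le n}x_j$.

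Let $n$ be a record with $M:=x_n\ge1$. Summing \eqref{local} and using $\theta\le1/3$, we get
\[
\Pi_n+\nu_nu_n^2\le\sum_{j\le n}|u_j\dot u_j|\le CM\sum_{j\le n}r^j\ka^{(1-3\theta)j}\le CM\ka^{(1-3\theta)n}.
\]
Divide by $u_n^2=M^2\ka^{-2\theta n}$ and use the lower bound on $u_{n+1}$. This gives
\[
x_{n+1}\le C,\qquad \nu_n\le C\ka^{(1-\theta)n}.
\]
Now divide the equation $\ka^{n+1}u_n^2=\dot u_{n+1}+\nu_{n+1}u_{n+1}+\ka^{n+2}u_{n+1}u_{n+2}$ by $\ka^{(1-2\theta)n}$. We obtain $M^2\le C(1+x_{n+2})$.

So there is a constant $M_0$ such that, if $M\ge M_0$, then $n+2$ is also a record and $x_{n+2}\ge\ka M$. By induction, $x_{n+2j}\ge\ka^jM$ for all $j$. This contradicts $x_{n+2j}\le R\ka^{(n+2j)/3}$. Hence $\sup_nx_n\le M_0$.
\end{proof}

\section{Shell ratios close to $1$}\label{S5}

We now prove Theorem \ref{T2}(b). Write $\mu=\ka^{2/3}=1+\e$ and put
\[
y_n=\mu^{-n},\qquad h_n=y_{n-1}-y_n=\e y_n,\qquad X_n=\e\mu\,\ka^{n/3}u_n .
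\]
Then $h_nX_n^2=\e^3\mu^2u_n^2$, and \eqref{eq} becomes
\begin{equation}\label{X}
h_n\dot X_n=X_{n-1}^2-X_nX_{n+1}-h_n\nu_nX_n .
\end{equation}
This is a non-monotone discretization of a damped Burgers equation on the mesh $(y_n)$.

Given $0<\theta<1/3$, fix $k\ge3$ so large that $p:=k-1+3\theta\in(2,k)$ satisfies
\begin{equation}\label{kp}
p^3<k^3-3k+2=(k-1)^2(k+2).
\end{equation}
Put $\rho_n=y_n^{k-1}$ and $F_n=X_n^2X_{n+1}$. Define the weighted tail energy
\[
W_n=\sum_{j>n}\rho_{j-1}h_jX_j^2 .
\]
Then
\begin{equation}\label{W}
\dot W_n=2\rho_nF_n-2\sum_{j>n}(\rho_{j-1}-\rho_j)F_j-2\sum_{j>n}\nu_j\rho_{j-1}h_jX_j^2 .
\end{equation}
The series converge uniformly in time, because $|F_j|+\nu_j=O(y_j^{-3/2})$ and $k\ge3$.

The idea is as follows. Suppose that, in the continuum limit, $W$ touches the barrier $y^p$ at $y=1$. The inflow in \eqref{W} is then $2p^{3/2}$, while H\"older's inequality makes the loss at least $2(k-1)\sqrt{k+2}$. By \eqref{kp} the loss is larger. On the lattice, touching does not give this bound on the inflow, and an entropy inequality will take its place.

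By a \emph{rescaled solution} we mean a sequence $A^{-1}X_{N+n}(t_*+y_Nt/A)$, where $A>0$, $y_N\le1/8$ and $t_*\ge y_N/A$. We denote it again by $X_n(t)$, and consider it for $t\in[-1,0]$ and all integers $n$ with $y_n\le4$. It satisfies \eqref{X} and \eqref{W} with new coefficients $\nu_n\ge0$, and still $\nu_n\le\nu_{n+1}\le\mu^{3/2}\nu_n$.

\begin{lemma}\label{touch}
There is $\e_0=\e_0(k,p)>0$ such that, if $\e<\e_0$ and $\vartheta\in[0,1]$, no rescaled solution satisfies
\begin{equation}\label{hyp}
W_0(0)=1,\qquad W_n(t)\le\vartheta y_n^p+(1-\vartheta+\e)y_n,\qquad X_n(t)\ge-\e y_n
\end{equation}
for all $t\in[-1,0]$ and all $n$ with $y_n\le4$.
\end{lemma}

\begin{proof}
Suppose there are such solutions along a sequence $\e\to0$. We may assume that $\vartheta\to\bar\vartheta$. Put
\[
\Phi(y)=\bar\vartheta y^p+(1-\bar\vartheta)y,\qquad c=\Phi'(1)^{1/2}\in[1,\sqrt p].
\]
Then $W_n\le\Phi(y_n)+o(1)$ uniformly. By \eqref{kp} we can fix $\sigma,r\in(0,1/2)$ with
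\begin{equation}\label{Sstar}
S_*:=2c^3+2\sigma<2(k-1)\sqrt{k+2}\,(1-r)^{3/2}.
\end{equation}
We shall choose a small $\eta$, then a small $\delta$, and finally let $\e\to0$. Constants $C$ and those in $O(\cdot)$ do not depend on $\delta$, $\e$ or $\nu_0$. The symbol $o(1)$ refers to $\e\to0$ with $\eta$ and $\delta$ fixed.

\medskip\noindent\emph{Step 1: an entropy inequality.} Define
\[
m(x)=\log\frac{1+x}{1+c},\qquad G(x)=\int_0^x\Big(\frac z{1+z}+\frac{z^2}{(1+z)^2}\Big)dz,\qquad Q(x,z)=1+\frac{xz}{1+x}+G(x).
\]
For $x,z\ge-1/4$ we have
\[
\frac{x^2}{1+z}-\frac{xz}{1+x}+G(z)-G(x)\ge0 .
\]
Indeed, the left side vanishes at $z=x$, and its $z$-derivative
\[
\frac{z-x}{1+z}\Big(\frac{x+z}{1+z}+\frac1{1+x}\Big)
\]
has the sign of $z-x$. Writing $Q_n=Q(X_n,X_{n+1})$, we deduce from \eqref{X} that
\begin{equation}\label{ent}
h_n\frac d{dt}m(X_n)\ge Q_{n-1}-Q_n-h_n\nu_n .
\end{equation}

Let $q(x)=Q(x,x)$, so that $q'(x)=3x/(1+x)$. Writing each factor below as an integral from $c$ to $x$ and symmetrizing, we find
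\[
\Theta(x):=(q(x)-q(c))(x^2-c^2)-2(x^3-c^3)m(x)
=-3\int_c^x\!\!\int_c^x\frac{(z-z')^2(1+z+z')}{(1+z)(1+z')}\,dz\,dz' .
\]
Thus $\Theta(x)<0$ for $x\ge0$, $x\ne c$. Put $\Lambda(x)=(1+|x|)^3\log(2+|x|)$. Then $\Theta(x)/\Lambda(x)\to-2$ as $x\to\infty$.

Fix $\eta\in(0,1)$ so small that $\Theta(x)+2\eta(x^3-c^3)<\eta\sigma/2$ for all $x\ge0$. This is possible because the inequality is automatic where $2(x^3-c^3)<\sigma/2$, while on the remaining half-line $\Theta(x)/(x^3-c^3)$ is at most a negative constant. By continuity and the behaviour at infinity, there is $c_1>0$ with
\begin{equation}\label{coerc}
\Theta(x)+2\eta(x^3-c^3)-\tfrac12\eta\sigma\le-c_1\Lambda(x)\qquad(x\ge-c_1).
\end{equation}

\medskip\noindent\emph{Step 2: neighbouring components are close on average.} In the range $r/4\le y_n\le3$, the hypothesis \eqref{hyp} gives $\sum h_nX_n^2\le C$, and hence $|X_n|\le C\e^{-1/2}$. In this range we also have $\nu_n\le C\nu_0$. Put
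\[
T=\frac1{1+\nu_0},\qquad \Delta_n=X_n-X_{n+1},\qquad D(t)=\sum_{r/2\le y_n\le2}\Delta_n^2 .
\]
Let $\zeta\ge0$ be smooth, equal to $1$ on $[r/2,2]$ and supported in $(r/3,5/2)$. With $\zeta_n=\zeta(y_n)$, equation \eqref{X} gives
\[
\frac d{dt}\sum h_n\zeta_nX_n=\frac12\sum\zeta_n\Delta_n^2+\sum\Big(\zeta_{n+1}-\frac{\zeta_n+\zeta_{n-1}}2\Big)X_n^2-\sum h_n\nu_n\zeta_nX_n .
\]
The sum on the left is $O(1)$. The last two sums are $O(1)$ and $O(\nu_0)$. Therefore
\begin{equation}\label{D}
\int_{-T}^0D\le C .
\end{equation}

\medskip\noindent\emph{Step 3: localization.} For $t\in[-T,0]$ put
\[
Z_n=W_n-\Phi(y_n)-(y_n-1)^2+\sigma t/T+\delta^2 .
\]
Call $n$ \emph{active} at time $t$ if $Z_n(t)>0$. If $2\delta^2<\sigma$ and $\e$ is small, no index is active at $t=-T$. For active $n$ we have
\[
Z_n\le2\delta^2,\qquad |y_n-1|\le2\delta,\qquad W_n=1+O(\delta).
\]
Consequently, for active $n$,
\begin{equation}\label{dZ}
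\begin{split}
Z_{n-1}-Z_n&=h_n\big[X_n^2-c^2+O(\delta)(1+X_n^2)\big],\\
Z_n-Z_{n+1}&=h_n\big[X_{n+1}^2-c^2+O(\delta)(1+X_{n+1}^2)\big].
\end{split}
\end{equation}

Let $\ell\in\{1,2\}$, and let $P_n\ge0$ be non-increasing in $n$. Convexity and summation by parts give
\begin{equation}\label{conv}
(\ell+1)\sum P_n(Z_n^+)^\ell(Z_{n-1}-Z_n)\le\sum P_n\big[(Z_{n-1}^+)^{\ell+1}-(Z_n^+)^{\ell+1}\big]\le0 .
\end{equation}
By \eqref{dZ}, the mean of $X_n^2$ with weights $P_nh_n(Z_n^+)^\ell$ is therefore at most $c^2+C\delta$. Also
\[
m(x)\le\frac{x-c}{1+c}\le\frac{x^2-c^2}{2c(1+c)} .
\]
For small $\delta$ it follows that
\begin{equation}\label{mean}
\sum P_nh_n(Z_n^+)^\ell\big(\eta-m(X_n)\big)\ge\frac\eta2\sum P_nh_n(Z_n^+)^\ell .
\end{equation}

\medskip\noindent\emph{Step 4: the loss terms.} Put
\[
S_n=2\sum_{j>n}(\rho_{j-1}-\rho_j)F_j^+,\qquad V_n=2\sum_{j>n}\nu_j\rho_{j-1}h_jX_j^2 .
\]
We have $\rho_{j-1}-\rho_j=(k-1+o(1))\e\rho_{j-1}$, and $F_j^-\le h_jX_j^2$ by \eqref{hyp}. So \eqref{W} reads
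\[
\dot W_n=2\rho_nF_n-S_n-V_n+O(\e).
\]
Let $n$ be active. For small $\delta$ we have $V_n\ge2\nu_nW_n\ge\nu_0$.

To bound $S_n$ from below, suppose first that $D(t)\le\e^{-1/2}$. Put $\xi_j=\min(X_j,X_{j+1})^+$. Then $F_j^+\ge\xi_j^3$ and $|X_j|\le\xi_j+|\Delta_j|+4\e$. By \eqref{hyp}, the indices with $y_j<r$ contribute at most $r+o(1)$ to $W_n$. Over the other indices $j>n$ we have $\sum\rho_{j-1}h_j\Delta_j^2\le C\e^{1/2}$. The inequalities of Minkowski and H\"older give
\[
W_n-r-o(1)\le\sum_{j>n}\e\rho_{j-1}y_j\xi_j^2
\le\Big(\sum_{j>n}\e\rho_{j-1}\xi_j^3\Big)^{2/3}\Big(\sum_{j>n}\e\rho_{j-1}y_j^3\Big)^{1/3}.
\]
The last sum equals $(1+o(1))\,y_n^{k+2}/(k+2)$. Since $W_n$ and $y_n$ are $1+O(\delta)$, it follows from \eqref{Sstar} that $S_n\ge S_*$ for small $\delta$ and $\e$. If instead $D(t)>\e^{-1/2}$, we use only $S_n\ge0$. In both cases $S_n+S_*\e^{1/2}D\ge S_*$.

Now define
\[
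R_n=S_n+V_n+S_*\e^{1/2}D-2c^3-\sigma/T .
\]
This sequence is non-increasing in $n$. For active $n$, using $\sigma<1/2$, we have shown that
\begin{equation}\label{Zdot}
\dot Z_n=2(\rho_nF_n-c^3)-R_n+o(1)(1+D),\qquad R_n\ge\sigma(1+\nu_0).
\end{equation}

\medskip\noindent\emph{Step 5: a Lyapunov functional.} Put $\chi_n=(Z_n^+)^2$, $\omega_n=2h_nZ_n^+$ and
\[
\mathcal L(t)=\sum h_n\chi_n\big(\eta-m(X_n)\big).
\]
By \eqref{ent},
\begin{equation}\label{L1}
\dot{\mathcal L}\le\sum\omega_n\dot Z_n\big(\eta-m(X_n)\big)+\sum Q_n(\chi_n-\chi_{n+1})+\sum h_n\nu_n\chi_n .
\end{equation}
Insert \eqref{Zdot} into the first sum. The error term contributes $o(1)(1+D)$, because $\sum\omega_n|\eta-m(X_n)|\le C$. By \eqref{mean} with $\ell=1$ and $P_n=R_n^+$, the term $-R_n$ contributes at most $-\frac12\eta\sigma(1+\nu_0)\sum\omega_n$. The last sum in \eqref{L1} is at most $C\delta^2\nu_0\sum\omega_n$. For small $\delta$, these last two contributions add up to at most $-\frac12\eta\sigma\sum\omega_n$.

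In the middle sum of \eqref{L1} we have $Q_n\ge0$, because the relevant components lie in $[-4\e,C\e^{-1/2}]$. By convexity, and by \eqref{conv} with $\ell=1$ and $P_n=q(c)>0$,
\[
\sum Q_n(\chi_n-\chi_{n+1})\le\sum2Z_n^+\big[Q_n(Z_n-Z_{n+1})-q(c)(Z_{n-1}-Z_n)\big].
\]
Using \eqref{dZ} and $\rho_n=1+O(\delta)$, we arrive at
\begin{equation}\label{L2}
\dot{\mathcal L}\le\sum\omega_n\big[\Gamma(X_n,X_{n+1})-\tfrac12\eta\sigma\big]+o(1)(1+D),
\end{equation}
where
\[
\begin{split}
\Gamma(x,z)={}&2(x^2z-c^3)(\eta-m(x))+Q(x,z)(z^2-c^2)-q(c)(x^2-c^2)\\
&+C\delta(1+|x|+|z|)^3\log(2+|x|).
\end{split}
\]
At $z=x$ the first line equals $\Theta(x)+2\eta(x^3-c^3)$. Replacing $z$ by $x$ changes that line by at most $C|x-z|(1+|x|+|x-z|)^2\log(2+|x|)$. So Young's inequality gives
\[
\Gamma(x,z)\le\Theta(x)+2\eta(x^3-c^3)+C\delta\Lambda(x)+C_\delta|x-z|^3\log(2+|x|).
\]
Take $\delta$ so small that $C\delta\le c_1$. By \eqref{coerc}, the sum in \eqref{L2} is then at most
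\[
C_\delta\sum\omega_n|\Delta_n|^3\log(2+|X_n|)\le C'_\delta\,\e\cdot\e^{-1/2}\log(1/\e)\,D=o(1)D .
\]
Hence $\dot{\mathcal L}\le o(1)(1+D)$. Since $\mathcal L(-T)=0$, estimate \eqref{D} gives $\mathcal L(0)\le o(1)$.

On the other hand, $W_n(0)\ge W_0(0)=1$ for $n\le0$. So $Z_n(0)\ge\delta^2/2$ whenever $1\le y_n\le1+\delta^2/C$. By \eqref{mean} with $\ell=2$ and $P_n=1$, we get $\mathcal L(0)\ge\eta\delta^6/C$ for small $\e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Fix $\e<\e_0$ and return to the original solution. For $b>0$ define
\[
B(y,t)=y^p+\big(b+[(2t_0-t)^+]^{p-1}\big)y .
\]
Since $x^{p-2}y\le x^{p-1}+y^{p-1}$ for $x,y\ge0$, we have $|\partial_t\log B(y,t)|\le p/y$. We claim that
\begin{equation}\label{barrier}
W_n(t)<M B(y_n,t)\qquad(n\ge0,\ t\ge0)
\end{equation}
if $M$ is large in terms of $\e,k,p,R,t_0$ only.

We have $W_n\le C_0y_n^{k-1}\le C_0y_n^2$, where $C_0=\e^3\mu^2R^2$. So for large $M$, inequality \eqref{barrier} holds when $t\le t_0$. For fixed $b$ it also holds for all $t$ once $n$ is large. Hence, if it fails, there are a first time $t_*>t_0$ and an index $N$ with $W_N(t_*)=MB(y_N,t_*)$.

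Since $My_N^p\le C_0$, we have $y_N\le1/8$ for large $M$. Rescale about $(N,t_*)$ with
\[
A^2=W_N(t_*)/y_N^k\ge My_N^{p-k}\ge M .
\]
For large $M$, the interval $[t_*-y_N/A,t_*]$ lies in $[t_0/2,\infty)$. The rescaled tail energies are $W_{N+n}/W_N(t_*)$, so the first condition in \eqref{hyp} holds. By \eqref{lower}, the rescaled components are at least $-2\e\mu Ky_n/(At_0)$, which gives the third condition for large $M$.

For the second condition, put $\vartheta=y_N^p/B(y_N,t_*)\in[0,1]$. For $t\in[t_*-y_N/A,t_*]$,
\[
\frac{W_{N+n}(t)}{W_N(t_*)}\le\frac{B(y_Ny_n,t)}{B(y_N,t_*)}
=\vartheta y_n^p+\Big(\frac{B(y_N,t)}{B(y_N,t_*)}-\vartheta\Big)y_n
\le\vartheta y_n^p+(e^{p/A}-\vartheta)y_n ,
\]
and $e^{p/A}\le1+\e$ for large $M$. This contradicts Lemma \ref{touch} and proves \eqref{barrier}.

Letting $b\to0$ gives $W_n(t)\le My_n^p$ for $t\ge2t_0$. Keeping only the first term of $W_n$, we obtain
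\[
\e^3\mu^2u_{n+1}(t)^2\le My_n^{p-k+1}=M\ka^{-2\theta n}.
\]
Since $t_0$ is arbitrary, $\theta$ is admissible.
\end{proof}

\section{All shell ratios}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
By parts (a) and (b), the exponent $1/4$ is admissible outside a compact interval $[\ka_1,2]$ with $1<\ka_1<2$. Let $\ka$ lie in this interval, and let $T\ge1$ be an upper bound for $\tau$ on it. Fix $\eta\in(0,1/2)$ such that
\[
16Te^{84T}\eta^2\le1,\qquad \ka_1\sqrt{1-\eta^2}>1 .
\]

\emph{Claim.} If $E_n\le R^2$ and $u_n\ge-\eta R$ on $[s,s+T/(\ka^nR)]$, then $E_{n+1}\le(1-\eta^2)R^2$ at the right endpoint.

Use the variables \eqref{resc} on $[0,T]$ and put $H=\sum_{j\ge1}v_j^2$, so that $v_0^2+H\le1$. By \eqref{tail},
\begin{equation}\label{H}
H(t_2)+2d_0\int_{t_1}^{t_2}H\le H(t_1)+4\int_{t_1}^{t_2}v_0^2\qquad(t_1\le t_2).
\end{equation}
If $d_0\ge40$, then \eqref{H} shows that the mean of $H$ on $[T-\frac1{16},T]$ is at most $1/4$. A second application of \eqref{H} gives $H(T)\le1/2$.

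Now let $d_0<40$, and suppose that $H(T)>1-\eta^2$. Then $|v_0(T)|\le\eta$. Once $v_0$ is non-negative, it satisfies $\dot v_0\ge-42v_0$. Together with $v_0\ge-\eta$, this gives $|v_0|\le e^{42T}\eta$ on $[0,T]$. Hence $4\int_0^Tv_0^2\le1/4$. Lemma \ref{drain}, applied with $n+1$ and $\sqrt2R$, gives a time at which $H\le1/2$. By \eqref{H}, $H(T)\le3/4$, a contradiction. This proves the claim.

Put $R_n=R_1(1-\eta^2)^{(n-1)/2}$, so that $\ka^nR_n$ grows geometrically. Choose $R_1\ge\|a\|$ so large that $\sum_nT/(\ka^nR_n)\le t_0$ and $K/t_0\le\eta\ka^nR_n$ for all $n$. By \eqref{lower}, the claim and induction,
\[
E_n(t)\le R_n^2\qquad\text{for }t\ge t_0+\sum_{j<n}\frac T{\ka^jR_j},
\]
and in particular for $t\ge2t_0$. Since $\ka\le2$, we may take $\theta_0=\min\{\frac14,-\frac12\log_2(1-\eta^2)\}$.
\end{proof}

\section{Smoothness}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $t_0>0$. We first show that
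\begin{equation}\label{small}
\lim_{n\to\infty}\ \sup_{t\ge t_0}\ \ka^n|u_n(t)|/\nu_n=0 .
\end{equation}
This holds whenever some $\theta>1-2/\beta$ is admissible. In case (b), fix $\theta\in(1-2/\beta,1/3)$ and put $\la_0=\ka_1(\theta)^{1/\beta}$. In case (c), put $\beta_0=2/(1-\theta_0)$. In case (a) with $\beta<3$, we have $\ka^{1-2\theta}=\la^{4-\beta}>\sqrt2$ at $\theta=1-2/\beta<1/3$, so Theorem \ref{T2}(a) applies to a slightly larger $\theta$.

It remains to treat $\beta=3$ and $\la>\sqrt2$. By Theorem \ref{T2}(a), the numbers $x_n=\la^n|u_n(t)|$ are bounded uniformly in $t\ge t_0$. Put $r=\sqrt2/\la<1$. Lemma \ref{deriv} gives $|u_n\dot u_n|\le Cr^n$. We also have $\Pi_n\le Cx_n^2$, and $\Pi_n\ge-C\la^{-2n}$ by \eqref{lower}. Summing \eqref{local}, we obtain
\[
\nu\sum_{j<i\le n}x_i^2\le C\big(x_j^2+r^j+\la^{-2n}\big)\qquad(0\le j<n).
\]
Taking $j=0$ shows that $\sum_ix_i^2\le C$. So for $n\ge2$ there is $j\in[n/2,n)$ with $x_j^2\le C/n$. With this $j$, the inequality gives $x_n^2\le C/n$, uniformly in $t\ge t_0$. This proves \eqref{small} in all cases.

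By \eqref{small}, we can choose $n_0$ so that $\nu_n+\ka^{n+1}u_{n+1}\ge\nu_n/2$ for $n>n_0$ and $t\ge t_0$. We may also require $\sum_{n>n_0}n^2/\nu_n\le t_0$. Put
\[
s_{n_0}=t_0,\qquad s_n=s_{n-1}+n^2/\nu_n\le2t_0,\qquad A_n=\sup_{t\ge s_n}|u_n(t)| .
\]
Variation of constants in \eqref{eq}, starting from time $s_{n-1}$, gives
\[
A_n\le\|a\|e^{-n^2/2}+2\ka^n\nu_n^{-1}A_{n-1}^2=\|a\|e^{-n^2/2}+o(1)A_{n-1},
\]
where we used \eqref{small} again. Thus $A_n$ decays faster than every geometric sequence. Since $t_0$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
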